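\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\td}{\operatorname{td}}

\begin{document}
\title{The Borel complexity of scissors congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate scissors congruence, the equivalence relation of Hilbert's third problem, in the Borel reducibility hierarchy. For Euclidean polytopes of dimension $3$ or $4$ it is smooth: there are a Borel real-valued complete invariant and a Borel normal form. This holds although equality is not smooth in the group where the Dehn invariant takes its values. For spherical polytopes of any dimension $n\geq 3$ no such invariant exists, and scissors congruence is not even essentially treeable. In every dimension and in each of the three classical geometries it is essentially countable and not universal. We also prove smoothness for equality of the Dehn--Hadwiger invariants in all Euclidean dimensions, and for equality of volume and Dehn invariant in hyperbolic $3$-space.
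\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following form of Hilbert's third problem: can polytopes be classified up to scissors congruence by numerical invariants, and if not, how complicated is their classification?

Borel reducibility makes the question precise. Given equivalence relations $E$ and $F$ on standard Borel spaces, one writes $E\leq_B F$ if some Borel map $f$ satisfies
$$ xEy\iff f(x)Ff(y). $$
The relation $E$ is {\em smooth} if it is Borel reducible to equality on $\R$, that is, if it has a Borel real-valued complete invariant. Nonsmooth relations are measured against standard examples. Those relevant here are
$$ E_0\ <_B\ E_{\infty T}\ <_B\ E_\infty, $$
the universal hyperfinite, treeable and countable Borel equivalence relations. See \cite{Gao, JKL} for the theory and \cite{BS} for recent applications to geometry.

Let $\X$ be the Euclidean space $\E^n$, the sphere $\Sp^n$ or the hyperbolic space $\Hy^n$. Two polytopes in $\X$ are {\em scissors congruent}, written $P\sim_{\X}Q$, if they can be cut into finitely many simplices that are congruent in pairs. For $n\leq 2$ the volume is a complete invariant. For $n\geq 3$ there is also the {\em Dehn invariant}
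$$ D_1(P)=\sum_F \vol(F)\otimes\theta_F\ \in\ \R\otimes_\Q(\R/\pi\Q), $$
where $F$ runs over the faces of codimension $2$ and $\theta_F$ is the dihedral angle at $F$. The classical solution of the problem is the following.

\begin{theorem}[Dehn \cite{Dehn}, Sydler \cite{Sydler}, Jessen \cite{Jessen1, Jessen2}]\label{thm:DSJ}
For $n=3,4$, two polytopes in $\E^n$ are scissors congruent if and only if they have the same volume and the same Dehn invariant.
\end{theorem}

The analogous statements for $\Sp^3$ and $\Hy^3$ are well-known conjectures; see \cite[Conjecture 1.3]{Neumann} and \cite{Goncharov}.

Theorem~\ref{thm:DSJ} does not answer our question. Equality of formal sums in $\R\otimes_\Q(\R/\pi\Q)$ is not smooth (Section~\ref{sec:remarks}). The usual way to extract numbers from $D_1$ uses a Hamel basis, and by a recent theorem of Knoerr \cite{Knoerr} every measurable {\em additive} real invariant of Euclidean scissors congruence is a multiple of the volume. We have not found the complexity of $\sim_\X$ discussed in the literature for any $\X$ of dimension at least $3$. In spite of these obstacles, the Euclidean answer is positive.

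\begin{theorem}\label{thm:main1}
For $n=3,4$, scissors congruence in $\E^n$ is smooth. Moreover, there is a Borel map $\sigma$ from polytopes to polytopes such that $\sigma(P)\sim_{\E^n}P$, and $\sigma(P)=\sigma(Q)$ whenever $P\sim_{\E^n}Q$.
\end{theorem}

On the sphere the answer is negative.

\begin{theorem}\label{thm:main2}
For every $n\geq 3$, scissors congruence in $\Sp^n$ is not essentially treeable. In particular, it is neither smooth nor essentially hyperfinite.
\end{theorem}

We also have an upper bound that holds in all cases.

\begin{theorem}\label{thm:main3}
For every $n$, scissors congruence in each of $\E^n$, $\Sp^n$ and $\Hy^n$ is essentially countable, and $E_{\infty T}$ is not Borel reducible to it.
\end{theorem}

Theorems~\ref{thm:main2} and~\ref{thm:main3} do not assume that Dehn invariants are complete. With the Harrington--Kechris--Louveau dichotomy they show that the spherical problem has intermediate complexity.

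\begin{corollary}
For every $n\geq 3$ we have $E_0<_B{\sim_{\Sp^n}}<_BE_\infty$, and $\sim_{\Sp^n}$ is incomparable with $E_{\infty T}$.
\end{corollary}

In the remaining Euclidean dimensions and in $\Hy^3$ we can treat the classical invariants. For scissors congruence itself our smoothness result in $\Hy^3$ is conditional. Its hypothesis is the hyperbolic half of the rigidity conjecture \cite[Conjecture 1.5]{Neumann}.

\begin{theorem}\label{thm:main4}
\begin{enumerate}
\item[\rm (i)] For every $n$, equality of all the Dehn--Hadwiger invariants is a smooth equivalence relation on the polytopes in $\E^n$.
\item[\rm (ii)] Equality of volume and Dehn invariant is a smooth equivalence relation on the polytopes in $\Hy^3$.
\item[\rm (iii)] If the kernel of $D_1$ on the scissors congruence group of $\Hy^3$ is countable, then $\sim_{\Hy^3}$ is smooth.
\end{enumerate}
\end{theorem}

A Dehn invariant involves only a finite-dimensional $\Q$-vector space of angles, and it becomes a tuple of numbers once a basis of this space is chosen. The difficulty therefore lies in the change of basis. Comparing a classification problem with change-of-basis actions of subgroups of $\mathrm{GL}_k(\Q)$ is a method used for torsion-free abelian groups in \cite{AK, Thomas} and for orbit equivalence of Cantor minimal systems by Gao, Li and Sun \cite{GLS}. Our proof of Theorem~\ref{thm:main2} follows this method. The main new point is that the spaces of angles arising in the Euclidean and hyperbolic cases have {\em canonical} bases. We deduce this from the restrictions on the values of the Dehn invariant found by Jessen \cite{Jessen1} and by Dupont and Sah \cite{DS, Dupont}, together with Laurent's theorem \cite{Laurent}, the Mordell--Lang conjecture for tori.

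Section~\ref{sec:prelim} collects definitions and known results. Theorem~\ref{thm:main3} is proved in Section~\ref{sec:upper}, Theorems~\ref{thm:main1} and~\ref{thm:main4} in Section~\ref{sec:smooth}, and Theorem~\ref{thm:main2} in Section~\ref{sec:sphere}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel equivalence relations}
A Borel equivalence relation is {\em countable} if its classes are countable. Such a relation is {\em treeable} if its classes are the components of an acyclic Borel graph. We call a relation {\em essentially countable} if it is Borel bireducible with a countable one, and {\em essentially treeable} or {\em essentially hyperfinite} if it is Borel reducible to $E_{\infty T}$ or to $E_0$, respectively. We use the following facts.
\begin{enumerate}
\item[(F1)] (Lusin--Novikov \cite[18.10]{Kechris}) A Borel relation with countable sections is a countable union of graphs of Borel partial functions.
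\item[(F2)] A smooth countable Borel equivalence relation has a Borel selector, and its Borel subequivalence relations are smooth. A nonsmooth Borel equivalence relation $E$ satisfies $E_0\leq_BE$. See \cite{Gao}.
\item[(F3)] Free Borel actions of countable free groups induce treeable relations. Among countable Borel equivalence relations, treeability passes to subrelations and downward under $\leq_B$. See \cite[Section 3]{JKL}.
\item[(F4)] A free Borel action of $\mathbb{F}_2\times\Z$ that preserves a probability measure induces a relation that is not treeable \cite{Adams, Gaboriau}.
\end{enumerate}

\subsection{Standard Borel spaces of polytopes}
Realize $\E^n$, $\Sp^n$ and $\Hy^n$ in $\R^{n+1}$ as the hyperplane $x_0=1$, the unit sphere and the upper sheet of the unit hyperboloid. A {\em simplex} is the intersection of $\X$ with the convex cone spanned by $n+1$ linearly independent points of $\X$, and it is coded by these points. A {\em polytope} is a nonempty finite sequence of simplices with disjoint interiors, which we think of as their union. The polytopes form a standard Borel space $\Pol(\X)$, the disjoint union over $k\geq 1$ of subsets of $\R^{k(n+1)^2}$.

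Call a set {\em definable} if it is semialgebraic and defined over $\Q$. By the Tarski--Seidenberg theorem, the definable sets are closed under Boolean operations and projections. Every definable relation has a definable, hence Borel, choice function. A subset of $\R$ that is semialgebraic over a subfield $K$ is a finite union of points and intervals, and its boundary points are algebraic over $K$. See \cite{vdD} for these facts.

The polytopes with $k$ simplices form a definable set. For fixed $k,k',m$, so do the pairs of polytopes with $k$ and $k'$ simplices that are scissors congruent using $m$ pieces. Thus $\sim_\X$ is a countable union of definable sets, and in particular it is Borel.

\subsection{Dehn invariants}
All tensor products are over $\Q$. Put $A=\R/\pi\Q$. If $F$ is a face of codimension $2$ of a simplex $F'$, let $\theta(F,F')\in A$ be the dihedral angle of $F'$ at $F$. For an $n$-simplex $S$ and $0\leq 2k<n$ put
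$$ D_k(S)=\sum \vol(F_0)\otimes\theta(F_0,F_1)\otimes\cdots\otimes\theta(F_{k-1},F_k)\ \in\ \R\otimes A^{\otimes k}. $$
The sum is over all chains of faces $F_0\subset F_1\subset\cdots\subset F_k=S$ with $\dim F_j=n-2k+2j$. For a polytope, add the values on its simplices. The $D_k$ are invariants of scissors congruence \cite{Hadwiger, Sah}, called the {\em Dehn--Hadwiger invariants}. In particular, $D_0$ is the volume and $D_1$ is the Dehn invariant.

Let $M$ be the quotient of $\C^*$ by the roots of unity. We write it additively, as a $\Q$-vector space, and denote the class of $z$ by $[z]$. We identify $\theta\in A$ with $[e^{i\theta}]$. Then $M=L\oplus A$, where $L=\{[e^\ell]\colon \ell\in\R\}\cong\R$. Let $R\subseteq M\otimes M$ be the span of the tensors $[z]\otimes[1-z]$ for $z\neq0,1$, so that $(M\otimes M)/R=K_2(\C)\otimes\Q$.

\begin{theorem}[Dupont--Sah \cite{DS, Dupont}]\label{thm:K2}
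Let $\ell_e$ and $\theta_e$ be the edge lengths and the dihedral angles of a tetrahedron $S$. If $S\subseteq\Hy^3$, then $\sum_e[e^{\ell_e}]\otimes[e^{i\theta_e}]\in R$. If $S\subseteq\Sp^3$, then $\sum_e[e^{i\ell_e}]\otimes[e^{i\theta_e}]\in R$.
\end{theorem}

This is part of the exact sequences that identify the cokernels of the two Dehn invariants with the eigenspaces of complex conjugation on $K_2(\C)$. It is needed only for Theorem~\ref{thm:main4}.

Finally, an abelian group $\Gamma$ has {\em finite rank} if $\Gamma\otimes_\Z\Q$ is finite-dimensional.

\begin{theorem}[Laurent \cite{Laurent}]\label{thm:Laurent}
Let $Y\subseteq(\C^*)^r$ be Zariski closed, and let $\Gamma\subseteq(\C^*)^r$ be a subgroup of finite rank. Then $Y\cap\Gamma$ is covered by finitely many cosets of subtori, each of which is contained in $Y$.
\end{theorem}

\section{Upper bounds in all three geometries}\label{sec:upper}

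This section proves Theorem~\ref{thm:main3}. We fix $\X$ and write $\sim$ for $\sim_\X$.

\subsection{Essential countability}
For a finite tuple $x$ of reals, let $\td(x)$ be the transcendence degree of $\Q(x)$ over $\Q$. Put
$$ T=\{y\in\Pol(\X)\colon \td(y)\leq\td(y')\text{ for all }y'\sim y\}. $$

\begin{proposition}\label{prop:section}
The set $T$ is Borel, and there is a Borel map $r\colon\Pol(\X)\to T$ with $r(x)\sim x$. If $y\in T$ and $x\sim y$, then every coordinate of $y$ is algebraic over $\Q(x)$.
\end{proposition}

\begin{proof}
Let $J\subseteq\{1,\dots,N\}$, and for each $i\leq N$ let $p_i\in\Q[Y_J][Z]$ have leading coefficient $q_i\in\Q[Y_J]$. Put
$$ V(J,p)=\{y\in\R^N\colon p_i(y_J,y_i)=0\text{ and }q_i(y_J)\neq0\text{ for all }i\}. $$
Every $y\in V(J,p)$ is algebraic over $\Q(y_J)$. Conversely, if $y$ is algebraic over $\Q(y_J)$, then $y\in V(J,p)$ for some $p$. Hence $\{y\colon\td(y)\leq d\}$ is a countable union of definable sets. The same is then true of
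$$ \{(x,y)\colon x\sim y\text{ and }\td(y)\leq d\}, $$
so this set has a Borel projection and a Borel choice function. It follows that $\delta(x)=\min\{\td(y)\colon y\sim x\}$ is a Borel function, that $T=\{y\colon\td(y)=\delta(y)\}$ is Borel, and that $r$ exists.

Now let $x\sim y\in T$, and suppose that a coordinate $y_j$ is transcendental over $\Q(x)$. Extend $y_j$ to a transcendence basis $y_J$ of $\Q(y)$, and choose $p$ with $y\in V(J,p)$. Choose a definable set $B\subseteq{\sim}$ containing $(x,y)$. The set
$$ \{y'_j\colon y'\in V(J,p)\text{ and }(x,y')\in B\} $$
is semialgebraic over $\Q(x)$ and contains $y_j$. It therefore contains a neighborhood of $y_j$, and hence a rational number. The corresponding $y'$ satisfies $y'\sim y$ and $\td(y')\leq|J|-1<\td(y)$. This contradicts $y\in T$.
\end{proof}

Thus the restriction of $\sim$ to $T$ is a countable Borel equivalence relation, and it is Borel bireducible with $\sim$.

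\subsection{Non-universality}
Let $G$ be the free group on three generators, and let $S$ consist of the generators and their inverses. Let $G$ act on $\{0,1,2,3\}^G$ by $(g\omega)(g')=\omega(g^{-1}g')$, and let $\mu$ be the uniform product measure. The free part $\Omega$ is conull, and the orbit relation $E_\Omega$ on it is treeable. So the next proposition completes the proof of Theorem~\ref{thm:main3}.

Its proof compares the number of itineraries of finitely many Lipschitz maps with the number of patterns of a Bernoulli shift. This is in the spirit of Kushnirenko's bound on the entropy of a diffeomorphism and of Hjorth's theorem on modular actions \cite{Hjorth}.

\begin{proposition}
$E_\Omega$ is not Borel reducible to $\sim$.
\end{proposition}

\begin{proof}
Suppose that $f$ is a Borel reduction. After composing with $r$, we may assume that $f$ takes values in $T$. Since $f$ is countable-to-one, (F1) gives a Borel map $m\colon\Omega\to\N$ such that $(m,f)$ is injective. Let $h(\omega)$ list $m(\omega)$, the number of simplices of $f(\omega)$, and the coordinates of $f(\omega)$, followed by zeros. Then $h$ is a Borel injection into the increasing union $\bigcup_d\R^d$. By Proposition~\ref{prop:section}, $h(s\omega)$ is algebraic over $\Q(h(\omega))$ for all $s\in S$.

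A real number that is algebraic over $\Q(x)$, where $x\in\R^d$, is a simple root of $p(x,\cdot)$ for some $p\in\Q[X,Y]$. By the implicit function theorem, the set $\{p=0,\ \partial p/\partial Y\neq0\}$ is covered by countably many graphs of Lipschitz functions, and these extend to $\R^d$. So there is a countable family of Lipschitz maps $\phi\colon\R^d\to\R^d$ such that every $y\in\R^d$ algebraic over $\Q(x)$ has the form $\phi(x)$.

By Lusin's theorem we can now find $d$, a finite family $\Phi$ of maps $\R^d\to\R^d$ with a common Lipschitz constant $\Lambda\geq1$, and a compact set $K\subseteq\Omega$ with $\mu(K)>5/6$, with the following properties:
\begin{itemize}
\item $h$ maps $K$ continuously into $\R^d$;
\item for $\omega\in K$ and $s\in S$ we have $h(s\omega)=\phi_{s,\omega}(h(\omega))$, where $\phi_{s,\omega}\in\Phi$ is a locally constant function of $\omega\in K$.
\end{itemize}
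The restriction of $h$ to $K$ is a homeomorphism onto its image. Hence there is $\eta>0$ such that, for $\omega,\omega'\in K$,
\begin{equation}\label{eq:eta}
\|h(\omega)-h(\omega')\|<\eta\ \Longrightarrow\ \omega(1)=\omega'(1)\text{ and }\phi_{s,\omega}=\phi_{s,\omega'}\text{ for all }s\in S.
\end{equation}

Join $g$ to $sg$ for $g\in G$ and $s\in S$. A {\em binary tree of depth $N$} is a subtree $B\ni1$ of the ball of radius $N$ in which every vertex of length less than $N$ has exactly two neighbors of greater length. Such a tree has $2^{N+1}-1$ vertices, and there are at most $15^{2^N-1}$ of them. Let $K_N$ be the set of $\omega$ such that $B\omega\subseteq K$ for some binary tree $B$ of depth $N$.

We first show that $\mu(K_N)\to0$. Fix $B$ and a Borel set $C\subseteq\R^d$ of diameter less than $\eta\Lambda^{-N}$. Suppose that $B\omega,B\omega'\subseteq K$ and $h(\omega),h(\omega')\in C$. Induction on $|g|$, using \eqref{eq:eta}, gives
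$$ \|h(g\omega)-h(g\omega')\|<\eta\Lambda^{|g|-N}\leq\eta\qquad(g\in B). $$
By \eqref{eq:eta} again, $\omega$ and $\omega'$ agree on $B^{-1}$. So the set of such $\omega$ has measure at most $4^{-|B|}\leq16^{-(2^N-1)}$. The compact set $h(K)$ is covered by $O(\Lambda^{dN})$ sets $C$, and therefore
$$ \mu(K_N)=O\bigl(\Lambda^{dN}(15/16)^{2^N-1}\bigr)\longrightarrow0. $$

We now show that $\mu(K_N)$ is bounded below. For a Borel set $U\subseteq\Omega$ put
$$ e(U)=\frac12\sum_{s\in S}\mu(U\cap s^{-1}U). $$
Then $e(K)\geq3(2\mu(K)-1)>2$. Let $U'$ consist of the $\omega\in U$ such that $s\omega\in U$ for at least three $s\in S$. Since $\mu$ is invariant,
$$ e(U)-e(U')\leq\sum_{s\in S}\mu\bigl((U\setminus U')\cap s^{-1}U\bigr)\leq2\mu(U\setminus U'). $$
Hence $K^*=K\cap K'\cap K''\cap\cdots$ satisfies $e(K^*)\geq e(K)-2>0$, and so $\mu(K^*)>0$. Every point of $K^*$ has at least three neighbors in $K^*$. Thus $K^*\subseteq K_N$ for all $N$, a contradiction.
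\end{proof}

\section{Euclidean and hyperbolic polytopes}\label{sec:smooth}

We prove Theorems~\ref{thm:main1} and~\ref{thm:main4} in two steps. First we single out a class of subspaces of $M$ that have canonical bases. Then we show that the Dehn invariants in question are supported on such subspaces.

\subsection{Canonical bases}
Let $W\subseteq M$ be a finite-dimensional subspace. Its preimage $\Gamma_W\subseteq\C^*$ is a countable group of finite rank. Let $K_W$ be the algebraic closure of $\Q(\Gamma_W)$ in $\C$. We call $W$ {\em tight} if $K_H=K_W$ for every hyperplane $H$ of $W$. The zero space is tight.

A {\em frame} of $W$ is a tuple $z=(z_1,\dots,z_r)\in\Gamma_W^r$ such that $[z_1],\dots,[z_r]$ is a basis of $W$. Let $I(z)\subseteq\Q[X_1,\dots,X_r]$ be the ideal of the polynomials that vanish at $z$.

\begin{lemma}\label{lem:finite}
If $W$ is tight, then for every ideal $I$ there are only finitely many frames $z$ of $W$ with $I(z)=I$.
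\end{lemma}

\begin{proof}
Let $Y$ be the zero set of $I$ in $(\C^*)^r$. The frames in question lie in $Y\cap\Gamma_W^r$. Suppose that there are infinitely many. By Theorem~\ref{thm:Laurent}, one of them, say $z$, lies on a coset of a positive-dimensional subtorus contained in $Y$. So there is a primitive vector $a\in\Z^r$ with
$$ (s^{a_1}z_1,\dots,s^{a_r}z_r)\in Y\qquad\text{for all }s\in\C^*. $$
Choose $g\in\mathrm{GL}_r(\Z)$ with $ga=(1,0,\dots,0)^T$, and put $w_i=\prod_jz_j^{g_{ij}}$. Then $w$ is also a frame of $W$.

Let $p\in\Q[X_1,\dots,X_r]$ vanish at $w$. Substitute $\prod_jX_j^{g_{ij}}$ for $X_i$ in $p$ and multiply by a monomial. The result lies in $I(z)=I$, so it vanishes on $Y$. Hence $p(sw_1,w_2,\dots,w_r)=0$ for all $s\in\C^*$. This shows that $w_1$ is transcendental over $\Q(w_2,\dots,w_r)$. The span $H$ of $[w_2],\dots,[w_r]$ then satisfies $K_H\neq K_W$, contrary to tightness.
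\end{proof}

The {\em support} of a tensor $t\in\R\otimes M^{\otimes k}$ is the least subspace $W\subseteq M$ such that $t\in\R\otimes W^{\otimes k}$. It is finite-dimensional. We call a map $t$ from a standard Borel space to $\R\otimes M^{\otimes k}$ {\em Borel} if it has the form
$$ t(x)=\sum_{i\leq m(x)}c_i(x)\otimes[u_{i1}(x)]\otimes\cdots\otimes[u_{ik}(x)] $$
with Borel functions $m$, $c_i$ and $u_{ij}$. The maps $D_k$ are Borel in this sense.

\begin{proposition}\label{prop:smooth}
Let $t$ be a Borel map into $\R\otimes M^{\otimes k}$ such that every $t(x)$ has tight support. Then the relation $t(x)=t(y)$ is smooth.
\end{proposition}

\begin{proof}
Let $B_x$ be the set of frames of the support of $t(x)$. It is countable and nonempty, and it depends only on $t(x)$. Whether $z\in B_x$ is determined by the $\Q$-linear relations among the $c_i(x)$ and among the $[u_{ij}(x)]$ and $[z_l]$. There are countably many possible systems of relations, and each holds on a Borel set. So $\{(x,z)\colon z\in B_x\}$ is Borel, and by (F1) the sets $B_x$ can be enumerated in a Borel way.

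Fix an enumeration of the countably many ideals of the rings $\Q[X_1,\dots,X_r]$. Let $I_x$ be the first ideal of the form $I(z)$ with $z\in B_x$. By Lemma~\ref{lem:finite}, the set $\{z\in B_x\colon I(z)=I_x\}$ is finite. Let $z(x)$ be its least element in the lexicographic order of $\C^r=\R^{2r}$. The map $x\mapsto z(x)$ is Borel, and $z(x)$ depends only on $t(x)$.

There is a unique expansion
$$ t(x)=\sum_{j_1,\dots,j_k}b_{j_1\dots j_k}(x)\otimes[z_{j_1}(x)]\otimes\cdots\otimes[z_{j_k}(x)]. $$
Its coefficients are Borel functions of $x$, since they are rational combinations of the $c_i(x)$ determined by the linear relations above. Now $t(x)=t(y)$ if and only if $(z(x),b(x))=(z(y),b(y))$. The space of finite tuples of complex numbers embeds into $\R$ by a Borel map, so the relation is smooth.
\end{proof}

\subsection{The supports of Dehn invariants}
A subspace that is not tight gives rise to a derivation and to a tame symbol.

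\begin{lemma}\label{lem:tools}
Let $H$ be a hyperplane of $W$ with $K_H\neq K_W$, and let $\lambda\colon W\to\Q$ be linear with kernel $H$.
\begin{enumerate}
\item[\rm (a)] There is a derivation $\partial\colon\C\to\C$ with $\partial z/z=\lambda([z])$ for all $z\in\Gamma_W$.
\item[\rm (b)] There is a linear map $\tau\colon M\otimes M\to M$ that vanishes on $R$ and satisfies $\tau(x\otimes y)=\lambda(x)y-\lambda(y)x$ for all $x,y\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in\Gamma_W$ with $\lambda([s])=1$. Since $K_H\neq K_W$, the number $s$ is transcendental over $K_H$. Choose an algebraically closed field $K$ with $K_H\subseteq K\subseteq\C$ such that $s$ is transcendental over $K$ and $\C$ is algebraic over $K(s)$.

(a) The derivation $s\,d/ds$ of $K(s)$ extends to a derivation $\partial$ of $\C$. The map $[z]\mapsto\partial z/z$ is $\Q$-linear on $M$. It vanishes on $H$ and sends $[s]$ to $1$, so it extends $\lambda$.

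(b) Extend the $s$-adic valuation of $K(s)$ to a valuation $v$ of $\C$. Its value group is $\Q$ and its residue field is $K$. It induces a linear map $v\colon M\to\Q$ extending $\lambda$. Taking residues gives a linear map $\rho\colon\ker v\to M$ that is the identity on $H$. Put
$$ \tau(x\otimes y)=\rho\bigl(v(x)y-v(y)x\bigr). $$
For $x,y\in W$ the argument of $\rho$ lies in $H$, which gives the stated formula.

It remains to check that $\tau([z]\otimes[1-z])=0$. This is clear if $v(z)=v(1-z)=0$. If $v(z)>0$, the value is $v(z)\rho([1-z])=0$, because $1-z$ has residue $1$. The case $v(1-z)>0$ is symmetric. Otherwise $v(z)=v(1-z)<0$, and the value is $v(z)\rho([(1-z)/z])=v(z)[-1]=0$.
\end{proof}

The next lemma is the algebraic form of Schl\"afli's formula. In dimension $3$ it is due to Jessen \cite{Jessen1}.

\begin{lemma}\label{lem:Schlafli}
Let $S$ be a Euclidean simplex of dimension $d\geq3$. For a face $F$ of codimension $2$ with dihedral angle $\theta_F$, put $z_F=e^{i\theta_F}$. Then every derivation $\partial$ of $\C$ satisfies
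$$ \sum_F\vol(F)\,\partial z_F/z_F=0. $$
\end{lemma}

\begin{proof}
Place $S$ in $\R^d$. Let $S_j$ be its facets and $n_j$ their outer unit normals. Let $m_{jl}$ be the outer unit normal of $F_{jl}=S_j\cap S_l$ within $S_j$. Writing $\theta$ and $z$ for the data at $F_{jl}$, we have
$$ n_l=-(\cos\theta)\,n_j+(\sin\theta)\,m_{jl},\qquad n_j\cdot n_l=-\tfrac12(z+z^{-1}). $$
Let $\partial$ act on vectors coordinatewise, and extend the dot product bilinearly to $\C^d$. Then $\partial n_j\cdot n_j=0$. Apply $\partial$ to the second identity and use the first, together with its counterpart for $n_j$. We get
$$ (\sin\theta)\,(\partial n_j\cdot m_{jl}+\partial n_l\cdot m_{lj})=-i(\sin\theta)\,\partial z/z. $$
Since $\sin\theta\neq0$, it follows that
$$ \sum_F\vol(F)\,\frac{\partial z_F}{z_F}=i\sum_j\partial n_j\cdot\sum_{l\neq j}\vol(F_{jl})\,m_{jl}. $$
Each inner sum is zero by the divergence theorem in $S_j$.
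\end{proof}

For a linear map $\lambda\colon W\to\Q$ and $1\leq j\leq k$, let
$$ \lambda_j\colon\R\otimes W^{\otimes k}\to\R\otimes W^{\otimes(k-1)} $$
apply $\lambda$ to the $j$-th factor $W$. If $H=\ker\lambda$ is a hyperplane, then expanding in a basis of $W$ that extends a basis of $H$ shows that
\begin{equation}\label{eq:contract}
\lambda_1t=\cdots=\lambda_kt=0\ \Longrightarrow\ t\in\R\otimes H^{\otimes k}.
\end{equation}

\begin{proposition}\label{prop:Euclid}
For every polytope $P$ in $\E^n$ and every $k\geq1$ with $2k<n$, the support of $D_k(P)$ is tight.
\end{proposition}

\begin{proof}
Suppose that the support $W$ of $t=D_k(P)$ is not tight. Take $H$, $\lambda$, $\partial$ and $\tau$ as in Lemma~\ref{lem:tools}.

Consider the $\Q$-linear map
$$ \R\otimes M^{\otimes k}\to\C\otimes M^{\otimes(k-1)},\qquad c\otimes[z]\otimes u\mapsto(c\,\partial z/z)\otimes u. $$
It agrees with $\lambda_1$ on $\R\otimes W^{\otimes k}$. It also kills $t$: in the sum defining $D_k$ of a simplex, fix $F_1,\dots,F_k$ and apply Lemma~\ref{lem:Schlafli} to $F_1$. Hence $\lambda_1t=0$.

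Now let $1\leq j<k$, and fix all faces of the chain except $F_j$. The face $F_{j-1}$ has codimension $4$ in $F_{j+1}$, so its link in $F_{j+1}$ is a spherical tetrahedron. The edges of this tetrahedron correspond to the choices of $F_j$. The edge corresponding to $F_j$ has length $\theta(F_{j-1},F_j)$ and dihedral angle $\theta(F_j,F_{j+1})$. By Theorem~\ref{thm:K2},
$$ \sum_{F_j}\theta(F_{j-1},F_j)\otimes\theta(F_j,F_{j+1})\in R. $$
So applying $\tau$ to the factors $j$ and $j+1$ kills $t$. On $\R\otimes W^{\otimes k}$ this operation is $\lambda_j-\lambda_{j+1}$. Hence $\lambda_jt=\lambda_{j+1}t$.

Thus $\lambda_jt=0$ for all $j$. By \eqref{eq:contract}, $t\in\R\otimes H^{\otimes k}$, which contradicts the minimality of $W$.
\end{proof}

For a polytope $P$ in $\Hy^3$, use the isomorphism $\R\cong L$ to regard $D_1(P)$ as an element of $L\otimes A\subseteq M\otimes M$. Put $t(P)=1\otimes D_1(P)\in\R\otimes M^{\otimes2}$. This map is Borel, and $t(P)=t(Q)$ if and only if $D_1(P)=D_1(Q)$.

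\begin{proposition}\label{prop:hyp}
For every polytope $P$ in $\Hy^3$, the support of $t(P)$ is tight.
\end{proposition}

\begin{proof}
Suppose that the support $W$ of $t=t(P)$ is not tight, and take $H$, $\lambda$ and $\tau$ as in Lemma~\ref{lem:tools}. By Theorem~\ref{thm:K2} we have $D_1(P)\in R$, so $\tau(D_1(P))=0$. This says that $\lambda_1t=\lambda_2t$. Extending $\lambda$ linearly to $M$, we see that $\lambda_1t\in\R\otimes A$ and $\lambda_2t\in\R\otimes L$. Since $A\cap L=0$, both vanish. By \eqref{eq:contract}, this contradicts the minimality of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Equality of volumes is smooth, and a finite intersection of smooth relations is smooth. So (i) and (ii) follow from Propositions~\ref{prop:smooth}, \ref{prop:Euclid} and~\ref{prop:hyp}.

For (iii), let $F$ be the smooth relation in (ii). By Zylev's cancellation theorem (see \cite{Sah}), polytopes with the same class in the scissors congruence group are scissors congruent. The hypothesis therefore implies that each $F$-class contains only countably many scissors congruence classes. By Proposition~\ref{prop:section}, the restriction of $F$ to $T$ is a countable Borel equivalence relation. By (F2), its subrelation ${\sim_{\Hy^3}}\upharpoonright T$ is smooth. Composing with $r$ shows that $\sim_{\Hy^3}$ is smooth.
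\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Smoothness follows from Theorem~\ref{thm:DSJ} and the case $k=1$ of Propositions~\ref{prop:smooth} and~\ref{prop:Euclid}. By (F2), the restriction of $\sim_{\E^n}$ to $T$ has a Borel selector. Its composition with $r$ is the required map $\sigma$.
\end{proof}

\section{Spherical polytopes}\label{sec:sphere}

\subsection{The lower bound}
We prove Theorem~\ref{thm:main2} by transferring dissections of rectangles to the sphere. The first lemma is known; see \cite{CL, Eppstein}. We include the short proof.

\begin{lemma}\label{lem:rect}
Consider two finite families of rectangles, of sizes $a_i\times b_i$ and $a'_i\times b'_i$. If $\sum a_i\otimes b_i=\sum a'_i\otimes b'_i$ in $\R\otimes\R$, then the two families can be cut into finitely many rectangles that are translates of each other in pairs.
\end{lemma}

\begin{proof}
Let $V$ be the $\Q$-span of the side lengths. The inclusion $\iota\colon V\to\R$ lies in the open cone of $V^*\otimes\R$ formed by the functionals that are positive on all the side lengths. Rational points are dense, so this cone contains a basis $\lambda_1,\dots,\lambda_r$ of $V^*$ such that $\iota=\sum u_j\lambda_j$ with all $u_j>0$. After rescaling, the $\lambda_j$ take positive integer values on the side lengths. The numbers $u_j$ form the dual basis of $V$, and each side length is a positive integer combination of them.

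Cut every rectangle into rectangles of sizes $u_j\times u_l$. In either family, the number of pieces of size $u_j\times u_l$ is the coefficient of $u_j\otimes u_l$ in the common tensor.
\end{proof}

Fix $n\geq3$ and write $\R^{n+1}=\C\times\C\times\R^{n-3}$. For a nondegenerate closed interval $I\subseteq[0,1]$, let $C_I=\{\rho e^{i\varphi}\colon\rho\geq0,\ \varphi\in I\}$. To a rectangle $I\times J\subseteq[0,1]^2$ we associate the simplex
$$ \Delta(I\times J)=\Sp^n\cap\bigl(C_I\times C_J\times[0,\infty)^{n-3}\bigr). $$
This is a spherical join, the product in Sah's algebra of spherical polytopes \cite{Sah}. Rectangles with disjoint interiors give simplices with disjoint interiors, and cutting a rectangle into rectangles cuts its simplex accordingly. Translates give congruent simplices, by rotating the two factors $\C$.

Let $I$ and $J$ have lengths $a$ and $b$, and let $\bar a,\bar b$ be their classes in $A$. All but two of the dihedral angles of $\Delta(I\times J)$ are right angles. The face obtained by replacing $C_J$ with $\{0\}$ has dihedral angle $b$ and volume $c_na$, where $c_n>0$ depends only on $n$. The remaining face has dihedral angle $a$ and volume $c_nb$. Hence
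\begin{equation}\label{eq:join}
D_1(\Delta(I\times J))=c_na\otimes\bar b+c_nb\otimes\bar a.
\end{equation}

For $k\geq2$, let $X_k$ be the set of $x\in\R^k$ such that $\|x\|=1/k$ and $x_1,\dots,x_k,\pi$ are linearly independent over $\Q$. It is conull in the sphere of radius $1/k$. The group $\mathrm{O}_k(\Q)$ of rational orthogonal matrices acts freely on $X_k$ and preserves the normalized surface measure. For $x\in X_k$, place squares of sides $|x_1|,\dots,|x_k|$ consecutively along the diagonal of $[0,1]^2$. Let $P_x$ be the polytope formed by the corresponding simplices. The map $x\mapsto P_x$ is Borel.

\begin{proposition}\label{prop:reduction}
For $x,y\in X_k$, we have $P_x\sim_{\Sp^n}P_y$ if and only if $y=gx$ for some $g\in\mathrm{O}_k(\Q)$.
\end{proposition}

\begin{proof}
Suppose that $y=gx$ with $g\in\mathrm{O}_k(\Q)$. Then $\sum y_i\otimes y_i=\sum x_i\otimes x_i$, and $|u|\otimes|u|=u\otimes u$ for every real $u$. Lemma~\ref{lem:rect} gives a dissection of the squares, and it transfers to a scissors congruence between $P_x$ and $P_y$.

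Conversely, suppose that $P_x\sim_{\Sp^n}P_y$. Apply \eqref{eq:join} and divide the first tensor factor by $2c_n$ to get
\begin{equation}\label{eq:equal}
\sum_ix_i\otimes\bar x_i=\sum_iy_i\otimes\bar y_i.
\end{equation}
The $\bar x_i$ are linearly independent in $A$. So the span of the $x_i$ is the least subspace $V\subseteq\R$ such that this tensor lies in $V\otimes A$. The same holds for the $y_i$, and hence $y=gx$ for some $g\in\mathrm{GL}_k(\Q)$. The right side of \eqref{eq:equal} is then $\sum_{j,l}(g^Tg)_{jl}\,x_j\otimes\bar x_l$. The tensors $x_j\otimes\bar x_l$ are linearly independent, so $g^Tg$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The rotations of $\R^3$ through $\arccos(3/5)$ about two coordinate axes generate a free group of rank $2$ \cite{Sw}. The rotation of $\R^2$ through the same angle has infinite order. So $\mathrm{O}_5(\Q)$ contains $\mathbb{F}_2\times\Z$. By (F3) and (F4), the orbit relation of $\mathrm{O}_5(\Q)$ on $X_5$ is not Borel reducible to $E_{\infty T}$. By Proposition~\ref{prop:reduction}, it is Borel reducible to $\sim_{\Sp^n}$.
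\end{proof}

\subsection{Further remarks}\label{sec:remarks}
The group $\mathrm{O}_2(\Q)$ acts ergodically on $X_2$. Hence every Lebesgue measurable real invariant of scissors congruence is almost everywhere constant on the family $(P_x)_{x\in X_2}$, although each class meets this family in a countable set. Numerical classification thus fails already for unions of two spherical simplices.

The proof of Proposition~\ref{prop:reduction} also shows that $x\mapsto\sum x_i\otimes\bar x_i$ reduces the orbit relation of $\mathrm{O}_k(\Q)$ to equality of formal sums in $\R\otimes A$. So the latter is neither smooth nor essentially treeable, and Theorem~\ref{thm:main1} depends on knowing which tensors are Dehn invariants. On the sphere, Theorem~\ref{thm:K2} yields only the condition $\lambda_1t=\lambda_2t$, which every symmetric tensor satisfies. This is why the argument of Section~\ref{sec:smooth} does not apply there.

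We have not decided whether scissors congruence itself is smooth in $\E^n$ for $n\geq5$ or in $\Hy^n$ for $n\geq3$. By Theorem~\ref{thm:main4}(iii), a negative answer for $\Hy^3$ would refute the rigidity conjecture.

\end{document}
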